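\documentclass[12pt,a4paper]{article}
\usepackage[width=17cm,height=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ques}[Thm]{Question}
\newtheorem{Obs}[Thm]{Observation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Length}{Length}

\title{\bf A Closed Formula for an Entire Curve\\
with Distinct Nevanlinna Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of S.-Y.~Xie. First, we condense the
construction of an entire curve whose discs generate every Nevanlinna/Ahlfors
current on a compact weak Oka-1 manifold. Next, and this is our main purpose, we
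show that for suitable constants $\lambda_1,\lambda_2$ the map
\[
z\longmapsto
\big(\lambda_1z+e^{(1-z)^5}\sin z,\ \ \lambda_2z+e^{(1+z)^5}\cos z\big)
\]
defines an entire curve in a given product of two elliptic curves whose
concentric discs generate all the vertical and all the horizontal fibres.
The formula replaces an infinite sequence of approximations, and it is checked
by a direct computation.
\end{abstract}

\section{\bf Introduction}

In 1978, Brody~\cite{Brody} proved that a compact complex manifold which is not
Kobayashi hyperbolic carries an entire curve, that is, a nonconstant holomorphic
map defined on $\C$. Normalized integrals over suitable large discs of such a
curve converge to positive closed currents, which stand in for its missing
fundamental class. They come in two kinds. Nevanlinna currents were used by
McQuillan~\cite{McQuillan} to prove the Green--Griffiths conjecture for surfaces
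of general type with $c_1^2>c_2$, and Ahlfors currents were used by
Duval~\cite{Duval} to sharpen Brody's theorem.

These currents depend on the choice of discs. Huynh and Xie~\cite{HX} discovered
that even their cohomology classes do. Two questions recorded in~\cite{Xie} ask
how far this can go.

\begin{Ques}[Sibony]
On a projective space or a complex torus, can one entire curve account for every
Ahlfors current?
\end{Ques}

\begin{Ques}[Yau]
In a product of two elliptic curves, can the concentric discs of one entire curve
generate two Nevanlinna/Ahlfors currents carried by different irreducible curves?
\end{Ques}

\noindent
{\bf Convention.} We write $\D(a,r)=\{z\in\C:|z-a|<r\}$ and $\D_r=\D(0,r)$. A map
is holomorphic on a closed set if it is holomorphic on a neighborhood of that set.

\medskip
Xie~\cite{Xie} answered both questions affirmatively. His answer to the first
applies to the following class, which contains all Oka manifolds.

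\begin{Def}
Let $Y$ be a connected complex manifold with a complete distance $\mathsf d$. It
has the {\sl weak Oka-1 property} if, whenever a closed disc $D\subset\C$ contains
disjoint closed discs $D_1,D_2$, each holomorphic map $D_1\cup D_2\to Y$ is a
uniform limit on $D_1\cup D_2$ of holomorphic maps $D\to Y$.
\end{Def}

\noindent
{\bf Theorem A} (\cite{Xie}){\bf .}
{\it Every compact complex manifold $Y$ with the weak Oka-1 property carries an
entire curve $f$ such that each Nevanlinna/Ahlfors current on $Y$ is generated by
a sequence of discs $f|_{\D(a_i,r_i)}$.}

\medskip
The principal result of~\cite{Xie} is the answer to the second question.

\medskip\noindent
{\bf Theorem B} (\cite{Xie}){\bf .}
{\it Let $X=E_1\times E_2$ be a product of elliptic curves. There is an entire
curve $g:\C\to X$ with the following property. For every fibre
$C=\{e_1\}\times E_2$ or $C=E_1\times\{e_2\}$, there are radii
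$r_i\nearrow\infty$ such that the concentric discs $g|_{\D_{r_i}}$ generate a
positive multiple of $[C]$, both as a Nevanlinna current and as an Ahlfors
current.}

\medskip
We show that such a curve can be written down. Let
$E_j=\C/(\Z u_j+\Z v_j)$ and $\lambda_j:=(\sqrt2\,u_j+\sqrt3\,v_j)/\pi$ for
$j=1,2$. Then Theorem~B holds for the projection $g$ to $X$ of the map
$G=(G_1,G_2):\C\to\C^2$ given by
\begin{equation}\label{formula}
\boxed{\ G_1(z)=\lambda_1z+e^{(1-z)^5}\sin z,
\qquad
G_2(z)=\lambda_2z+e^{(1+z)^5}\cos z.\ }
\end{equation}
Radii in $\pi\Z$ give the vertical fibres, and radii in $\frac\pi2+\pi\Z$ give
the horizontal ones.

The earlier constructions of such curves that we know are all inductive. Each
step in~\cite{Xie} applies Runge's theorem, locates a point over a prescribed
fibre by Picard's theorem, builds a peak function at that point by the Riemann
mapping theorem, and inserts a high power of it. Error bounds then protect each
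step from all later ones, and Siu's theorem identifies the limit currents. Wu and
Xie~\cite{WX} developed this method to reach every cohomology class of
Nevanlinna/Ahlfors currents on a torus. They also record a remark of F.~Deng that
$\exp(z/x-1+\epsilon)$ serves as a peak function at $x$. This removes the Riemann
mapping theorem from the argument, but not the induction. Chen, Forn\ae ss and
Xie~\cite{CFX} obtained all Ahlfors currents on a compact weak Oka-1 manifold from
concentric discs, by an induction using Mergelyan's theorem and conformal maps
onto dumbbell domains.

Our proof of Theorem~B has no induction, no approximation and no structure theorem
for currents. Besides calculus, it uses Kronecker's density theorem and the fact
that a $2$-form with integral zero on a real $2$-torus is exact. We keep two ideas
of~\cite{Xie}: to concentrate the area near a boundary point where one coordinate
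is almost constant, and to beat the length by the area of one small disc. Weighted
sums of rotated copies of a peak function appear in~\cite[Section~2]{WX}. What is
new in~\eqref{formula} is that one pair of peaks serves for all radii, while the
weights $\sin z,\cos z$ select the direction of the fibre and the linear terms
select its position.

For Theorem~A we claim no new idea. As in~\cite{Xie}, we follow Birkhoff's
construction of universal functions~\cite{Birkhoff}. We only shorten the
argument, using separability in place of normal families.

Section~\ref{currents} fixes a notation that treats the two kinds of currents at
once. Sections~\ref{proofA} and~\ref{proofB} prove Theorems~A and~B, and can be
read independently.

\section{\bf Nevanlinna and Ahlfors currents}\label{currents}

Let $(Y,\omega)$ be a compact Hermitian manifold and let $f:\cD_r\to Y$ be
holomorphic and nonconstant. For a smooth $2$-form $\eta$ on $Y$, put
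\begin{align*}
T_{f,r}(\eta)&:=\int_0^r\frac{\dd t}{t}\int_{\D_t}f^*\eta,
&L_{f,r}&:=\int_0^r\Length_\omega(f|_{\partial\D_t})\,\frac{\dd t}{t}
&&\text{(Nevanlinna case)},\\
T_{f,r}(\eta)&:=\int_{\D_r}f^*\eta,
&L_{f,r}&:=\Length_\omega(f|_{\partial\D_r})
&&\text{(Ahlfors case)}.
\end{align*}
A dilation of the source disc does not change these quantities. A disc with
another centre is first translated to the origin. Discs $f_i:\cD_{r_i}\to Y$
{\sl generate} a current $\mathsf T$ if
\begin{equation}\label{generate}
\frac{L_{f_i,r_i}}{T_{f_i,r_i}(\omega)}\longrightarrow0
\qquad\text{and}\qquad
\frac{T_{f_i,r_i}(\eta)}{T_{f_i,r_i}(\omega)}\longrightarrow\mathsf T(\eta)
\end{equation}
for all smooth $(1,1)$-forms $\eta$. According to the case, $\mathsf T$ is then a
{\sl Nevanlinna current} or an {\sl Ahlfors current}. Another choice of $\omega$
only multiplies $\mathsf T$ by a positive constant.

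Everything below applies to both cases. By Fubini's theorem,
$T_{f,r}(\eta)=\int_{\D_r}w\,f^*\eta$, where $w(z)=\log(r/|z|)$ or $w(z)=1$. With
$\dd A$ denoting Lebesgue measure, both weights satisfy
\begin{equation}\label{weight}
w(-z)=w(z)\geqslant1-\frac{|z|}{r},
\qquad
\int_{\D_r}w\,\dd A\leqslant\pi r^2.
\end{equation}
The definition of $L_{f,r}$ and Stokes' formula give, for every smooth $1$-form
$\beta$ on $Y$,
\begin{equation}\label{stokes}
L_{f,r}\leqslant2\pi r\,\max_{\cD_r}|f'|_\omega,
\qquad
|T_{f,r}(\dd\beta)|\leqslant\|\beta\|_\infty\,L_{f,r}.
\end{equation}

\section{\bf Placing a dense family of discs along one entire curve}\label{proofA}

Let $Y$ be as in Theorem~A, and let $\mathcal H$ be the set of holomorphic maps
$\cD_1\to Y$, with the uniform distance.

\begin{Obs}\label{universal}
There is a holomorphic map $f:\C\to Y$ whose translates $f(a+\cdot)$, $a\in\C$,
are dense in $\mathcal H$.
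\end{Obs}

\begin{proof}
The metric space $\mathcal C^0(\cD_1,Y)$ is separable, hence so is its subspace
$\mathcal H$. Take a sequence $(\varphi_k)_{k\geqslant1}$ in $\mathcal H$ all of
whose tails are dense. Starting from a constant map $F_0$, the weak Oka-1 property
gives successively holomorphic maps $F_k:\cD_{4k+2}\to Y$ with
\[
\mathsf d(F_k,F_{k-1})\leqslant2^{-k}\ \text{ on }\cD_{4k-2},
\qquad
\mathsf d\big(F_k(4k+\cdot),\varphi_k\big)\leqslant2^{-k}\ \text{ on }\cD_1.
\]
They converge locally uniformly to a holomorphic map $f:\C\to Y$, and
$\mathsf d(f(4k+\cdot),\varphi_k)\leqslant2^{1-k}$ on $\cD_1$.
\end{proof}

\noindent
{\bf Proof of Theorem A.}
Take $f$ from Observation~\ref{universal}, and let $\mathsf T$ be a
Nevanlinna/Ahlfors current. After dilations, $\mathsf T$ is generated by discs
$\psi_i|_{\D_{r_i}}$ with $\psi_i\in\mathcal H$ and $r_i<1$. Fix $i$. Some
translates of $f$ converge to $\psi_i$ uniformly on $\cD_1$, hence in
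$\mathcal C^1$ on $\cD_{r_i}$ by Cauchy's estimates. Since
$T_{\psi_i,r_i}(\omega)>0$, we can choose $a_i$ so that replacing $\psi_i$ by
$f(a_i+\cdot)$ changes the first ratio in~\eqref{generate} by at most $1/i$, and
the second by at most $\|\eta\|_{\mathcal C^1}/i$ for every $\eta$. The discs
$f|_{\D(a_i,r_i)}$ then generate $\mathsf T$.
\qed

\section{\bf An explicit entire curve in the product of two elliptic curves}
\label{proofB}

Let $g$ be given by~\eqref{formula}, and let $\omega$ be the Euclidean form on
$X$, so that $g^*\omega=|G'|^2\,\dd A$. Put $h(z):=e^{(1+z)^5}$. For a large
radius $r$, write $T:=T_{g,r}$, $L:=L_{g,r}$ and
\[
M:=h(r),
\qquad
K:=\{z\in\D_r:\re z\geqslant r-r^{-2}\},
\qquad
\mu:=w\,|G'|^2\,\dd A\ \text{ on }\D_r.
\]
Thus $\mu(\D_r)=T(\omega)$. The symbols $O,o,\sim,\lesssim,\gtrsim$ refer to
$r\to\infty$ and are uniform in $z$. Until the horizontal fibres are treated,
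{\sl we take $r\in\pi\Z$}.

\medskip\noindent
{\bf Idea.}
On $\D_r$, the functions $h(z)$ and $h(-z)$ have sharp peaks of equal height, in
the small caps $K$ and $-K$. The factor $\sin z$ vanishes at $-r$ and damps the
second peak, so almost all the area comes from $K$. There $G_2$ moves very fast
while $G_1$ stays close to $\lambda_1r$, so the disc winds around the vertical
fibre over $\lambda_1r$.

\begin{Obs}\label{derivative}
For $z\in\cD_r$ we have
\begin{equation}\label{global}
|G'(z)|\lesssim r^4e^r\max_\pm e^{|1\pm z|^5},
\end{equation}
and for $z\in K$ we have
\begin{equation}\label{cap}
G_1(z)=\lambda_1r+o(1),
\qquad
|G_2'(z)|\sim5r^4|h(z)|,
\qquad
|G_1'(z)|+|G'(-z)|=o\big(|G_2'(z)|\big).
\end{equation}
\end{Obs}

\begin{proof}
Differentiating~\eqref{formula} gives
\begin{equation}\label{Gprime}
\begin{aligned}
G_1'(z)&=\lambda_1+h(-z)\big(\cos z-5(1-z)^4\sin z\big),\\
G_2'(z)&=\lambda_2+h(z)\big(5(1+z)^4\cos z-\sin z\big).
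\end{aligned}
\end{equation}
Since $|\sin z|,|\cos z|\leqslant e^r$ on $\cD_r$, we get~\eqref{global}.

For $z\in K$ we have $|z-r|^2\leqslant2r(r-\re z)\leqslant2/r$. Hence $z=r+o(1)$
and $(1\pm z)^5\sim\pm r^5$, so $|h(z)|\to\infty$ and $r^4h(-z)\to0$. It follows
that
\begin{equation}\label{tame}
G_1(z)=\lambda_1r+o(1),\qquad
G_2(-z)=-\lambda_2r+o(1),\qquad
|G_1'(z)|+|G_2'(-z)|=O(1).
\end{equation}
So far $r$ could be arbitrary. As $r\in\pi\Z$, we also have $\sin z\to0$ and
$|\cos z|\to1$. Then~\eqref{Gprime} gives $|G_2'(z)|\sim5r^4|h(z)|$ and
$|G_1'(-z)|=o(r^4|h(z)|)$, which completes~\eqref{cap}.
\end{proof}

The next two statements, and the identification of the vertical fibres, use
nothing about $G$ except~\eqref{global} and~\eqref{cap}.

\medskip\noindent
{\bf Key Lemma.}
{\it We have $\mu(\D_r\setminus K)=o(T(\omega))$.}

\medskip
We prove this at the end of the section, using the lower bound for the area that
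comes next.

\medskip\noindent
{\bf Length-Area Estimate.}
{\it We have
\begin{equation}\label{lengtharea}
T(\omega)\gtrsim r^{-5}M^2
\qquad\text{and}\qquad
L=o(T(\omega)).
\end{equation}}

\begin{proof}
The disc $B:=\D(r-2r^{-4},r^{-4})$ lies in $K$. On $B$ we have $w\geqslant r^{-5}$
by~\eqref{weight}, and
\[
|(1+z)^5-(1+r)^5|\leqslant5(1+r)^4\,|z-r|=O(1).
\]
So $|h|\gtrsim M$ on $B$, and $|G'|\gtrsim r^4M$ there by~\eqref{cap}. Therefore
\[
T(\omega)\geqslant\mu(B)\gtrsim r^{-5}\cdot(r^4M)^2\cdot r^{-8}=r^{-5}M^2.
\]
By~\eqref{stokes} and~\eqref{global}, $L\lesssim r^5e^rM$. Hence
$L/T(\omega)\lesssim r^{10}e^{r-(1+r)^5}\to0$.
\end{proof}

\noindent
{\bf Proof of Theorem B.}
Kronecker's theorem~\cite[Chapter~XXIII]{HW} says that if the real numbers
$1,\alpha_1,\alpha_2$ are linearly independent over $\mathbb Q$, then every tail of
the sequence $(n\alpha_1,n\alpha_2)_{n\geqslant1}$ is dense in
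$\mathbb R^2/\Z^2$. Applied to $\sqrt2,\sqrt3$, it shows that every tail of
$(n\pi\lambda_j)_{n\geqslant1}$ is dense in $E_j$.

\smallskip
{\sl Vertical fibres.} Let $C=\{e_1\}\times E_2$. Let $r\nearrow\infty$ along a
sequence in $\pi\Z$ for which $\lambda_1r\to e_1$ in $E_1$. The first condition
in~\eqref{generate} holds by~\eqref{lengtharea}. For the second, fix a smooth
$(1,1)$-form $\eta$ and put $c:=\int_C\eta\big/\int_C\omega$. On $C$, the form
$\eta-c\,\omega$ has integral zero, so it has a primitive. Pull this primitive
back by the projection $X\to C$ to a $1$-form $\beta$. Then
\[
\theta:=\eta-c\,\omega-\dd\beta
\]
vanishes on every tangent line of $C$.

The ratio $\theta|_\ell/\omega|_\ell$ is a continuous function on the compact
space $X\times\mathbb{CP}^1$ of complex tangent lines $\ell$ of $X$. In particular
$|g^*\theta|\leqslant O(1)\,g^*\omega$ everywhere. By~\eqref{cap}, uniformly for
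$z\in K$, the point $g(z)$ approaches $C$ and the direction $[G_1'(z):G_2'(z)]$
approaches the direction $[0:1]$ of $C$. Hence
$|g^*\theta|\leqslant o(1)\,g^*\omega$ on $K$. By~\eqref{stokes}, the Key Lemma
and~\eqref{lengtharea},
\[
|T(\eta)-c\,T(\omega)|
\leqslant|T(\theta)|+|T(\dd\beta)|
\leqslant o(1)\,\mu(K)+O(1)\,\mu(\D_r\setminus K)+O(L)
=o(T(\omega)).
\]
Thus the discs $g|_{\D_r}$ generate $[C]\big/\int_C\omega$.

\smallskip
{\sl Horizontal fibres.} Now take $r\in\frac\pi2+\pi\Z$. For $z\in K$ we have
$\cos z\to0$ and $|\sin z|\to1$, so~\eqref{Gprime} gives
$|G_1'(-z)|\sim5r^4|h(z)|$ and $|G_2'(z)|=o(r^4|h(z)|)$. Together
with~\eqref{tame}, this shows that
\[
\widetilde G(z):=\big(G_2(-z),G_1(-z)\big)
\]
satisfies~\eqref{cap} with $-\lambda_2$ in place of $\lambda_1$. It also
satisfies~\eqref{global}, whose right side is even in $z$. Given $e_2\in E_2$,
Kronecker's theorem provides radii $r=\frac\pi2+n\pi\nearrow\infty$ with
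$-\lambda_2r\to e_2$ in $E_2$. By the preceding case, the corresponding discs of
$\widetilde G$ generate a positive multiple of $[\{e_2\}\times E_1]$ in
$E_2\times E_1$. The substitution $z\mapsto-z$ changes neither $T$ nor $L$, so the
discs $g|_{\D_r}$ generate the same multiple of $[E_1\times\{e_2\}]$.
\qed

\medskip\noindent
{\bf Proof of the Key Lemma.}
Since $w$ is even, the last estimate in~\eqref{cap} gives
$\mu(-K)=o(\mu(K))$. On the remaining set $S:=\D_r\setminus(K\cup-K)$ we have
$|\re z|\leqslant r-r^{-2}$, so
\[
|1\pm z|^2=1\pm2\re z+|z|^2\leqslant(1+r)^2-2r^{-2}.
\]
Multiplying by $|1\pm z|^3\leqslant(1+r)^3$ yields
$|1\pm z|^5\leqslant(1+r)^5-2r$. Hence $|G'|\lesssim r^4e^{-r}M$ on $S$,
by~\eqref{global}. Finally, by~\eqref{weight} and~\eqref{lengtharea},
\[
\mu(S)\lesssim r^{10}e^{-2r}M^2\lesssim r^{15}e^{-2r}\,T(\omega),
\]
which is $o(T(\omega))$.
\qed

\begin{thebibliography}{99}
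\small

\bibitem{Birkhoff}
Birkhoff, G.~D.:
{\em D\'emonstration d'un th\'eor\`eme \'el\'ementaire sur les fonctions
enti\`eres.}
C.~R. Acad. Sci. Paris 189, 473--475, 1929.

\bibitem{Brody}
Brody, R.:
{\em Compact manifolds and hyperbolicity.}
Trans. Amer. Math. Soc. 235, 213--219, 1978.

\bibitem{CFX}
Chen, Y.; Forn\ae ss, J.~E.; Xie, S.-Y.:
{\em Generating all Ahlfors currents by a single entire curve.}
arXiv:2511.12473, 2025.

\bibitem{Duval}
Duval, J.:
{\em Sur le lemme de Brody.}
Invent. Math. 173, 305--314, 2008.

\bibitem{HW}
Hardy, G.~H.; Wright, E.~M.:
{\em An Introduction to the Theory of Numbers.}
Sixth edition, Oxford University Press, 2008.

\bibitem{HX}
Huynh, D.~T.; Xie, S.-Y.:
{\em On Ahlfors currents.}
J. Math. Pures Appl. 156, 307--327, 2021.

\bibitem{McQuillan}
McQuillan, M.:
{\em Diophantine approximations and foliations.}
Publ. Math. Inst. Hautes \'Etudes Sci. 87, 121--174, 1998.

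\bibitem{WX}
Wu, H.; Xie, S.-Y.:
{\em Entire curves generating all shapes of Nevanlinna currents.}
arXiv:2311.10667, 2023.

\bibitem{Xie}
Xie, S.-Y.:
{\em Entire curves producing distinct Nevanlinna currents.}
arXiv:2309.04690, 2023.

\end{thebibliography}
\end{document}
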